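\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{thm:three}}
\newtheorem*{thmB}{Theorem \ref{thm:main}}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ba}{\mathbf a}

\title{Epimorphisms and the Number of Boundary Slopes\\ of 2-Bridge Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(K)$ be the number of distinct boundary slopes of a knot $K$. Hoste and Shanahan proved that the larger knot of an Ohtsuki--Riley--Sakuma pair is a torus knot or has at least five boundary slopes. We show that if a non-torus 2-bridge knot $K_1$ is strictly greater than a nontrivial knot $K_2$ in the Silver--Whitten order, then $N(K_1)\ge\max\{2N(K_2)+1,\ \frac{17}{6}N(K_2)-6\}$, and that the coefficient $\frac{17}{6}$ is best possible. Unless the crossing numbers satisfy $cr(K_1)=3\,cr(K_2)+1$, the stronger inequality $N(K_1)\ge 3N(K_2)-2$ holds. It is attained for every value $N(K_2)\ge 3$.
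\end{abstract}

\section{Introduction}

When the group of one knot maps onto the group of another, one expects the first knot to be the more complicated, and one would like to know by how much. Following Silver and Whitten \cite{SW}, write $K_1\ge K_2$ if some epimorphism $\pi_1(S^3-K_1)\to\pi_1(S^3-K_2)$ preserves peripheral structure. We identify a knot with its mirror image, and write $K_1>K_2$ if in addition $K_2$ is nontrivial and different from $K_1$.

For 2-bridge knots this order is known explicitly. Ohtsuki, Riley and Sakuma \cite{ORS} constructed infinitely many 2-bridge knots above a given one. That their construction yields every pair was proved by Gonz\'alez-Acu\~na and Ram\'irez \cite{GR} when the smaller knot is a torus knot, and in general by Aimi, Lee, Sakai and Sakuma \cite{ALSS}, following an announcement of Agol. From this description Suzuki \cite{Su} obtained the inequality $cr(K_1)\ge 3\,cr(K_2)$ for crossing numbers, and Suzuki and Tran \cite{ST1,ST2} obtained analogues for the genus and the braid index.

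This paper concerns the number $N(K)$ of distinct boundary slopes of $K$. Hoste and Shanahan \cite{HS} showed that the slopes of $K_2$, multiplied by an odd integer, are slopes of $K_1$. They also showed that the larger knot of an Ohtsuki--Riley--Sakuma pair has at least five slopes unless it is a torus knot. With \cite{ALSS}, this gives
\[ N(K_1)\ge\max\{5,\ N(K_2)\} \]
whenever $K_1>K_2$ and $K_1$ is a non-torus 2-bridge knot, and so confirms their conjecture that 2-bridge knots with four slopes are minimal. We know of no better bound in the literature. Suzuki's inequality suggests the following question.

\begin{question}\label{q:three}
Does a non-torus 2-bridge knot $K_1>K_2$ always have about three times as many boundary slopes as $K_2$?
\end{question}

Our first theorem gives a sharp positive answer for all but one value of $cr(K_1)$.

\begin{thmA}
Let $K_1$ be a non-torus 2-bridge knot with $K_1>K_2$. If $cr(K_1)\ne 3\,cr(K_2)+1$, then $N(K_1)\ge 3N(K_2)-2$. For every $n\ge3$, equality holds for some such pair with $N(K_2)=n$.
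\end{thmA}

For the remaining crossing number the answer is no. Our second theorem determines the correct ratio.

\begin{thmB}
Let $K_1$ be a non-torus 2-bridge knot with $K_1>K_2$. Then
\[ N(K_1)\ge\max\Big\{2N(K_2)+1,\ \tfrac{17}{6}N(K_2)-6\Big\}. \]
There are such pairs with $N(K_2)$ arbitrarily large and $N(K_1)\le\frac{17}{6}N(K_2)+40$.
\end{thmB}

The five-slope theorem of \cite{HS} is the case $N(K_2)=2$, and we quote it for that case. The coefficient $\frac{17}{6}$ is optimal, but we do not determine the best additive constant.

In Section 3 we encode boundary slopes as the weights of certain binary words. The slope set of $K_1$ then contains a sum of copies of the slope set of $K_2$, subject to constraints where the copies meet. Elementary counting handles these constraints in Section 4. In Section 5 two of them combine to produce a parity obstruction, whose size we bound with the $3k-4$ theorem of additive number theory.

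\section{Preliminaries}

Let $K_r$ denote the 2-bridge knot associated with a fraction $r$ of odd denominator, and put $[a_1,\dots,a_m]=1/(a_1+1/(a_2+\dots+1/a_m))$. Up to mirror image, each nontrivial 2-bridge knot is given by an expansion that is \emph{strongly positive}: all $a_i\ge1$ and $a_1,a_m\ge2$. Its crossing number is then $\sum a_i$, and it is a torus knot exactly when $m=1$.

For a vertex $u$ of the Farey tessellation, let $\Gamma_u$ be the infinite dihedral group generated by the reflections in the edges at $u$. The first assertion below is \cite[Corollary 1.3]{BBRW}, the second follows from \cite[Section 8]{ALSS}, and the converse is from \cite{ORS}.

\begin{theorem}\label{thm:ors}
Let $K_1$ be a 2-bridge knot with $K_1>K_2$. Then $K_2$ is a 2-bridge knot. Moreover $K_2=K_r$ and $K_1=K_{r'}$ for some fractions with
\begin{equation}\label{eq:word}
r'=W_1W_2\cdots W_{k-1}(r),\qquad k\ge3\text{ odd},
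\end{equation}
where $W_i$ is a nontrivial element of $\Gamma_r$ for odd $i$ and of $\Gamma_\infty$ for even $i$. Conversely, if $r=[\ba]$ and $\ba^{-1}$ is $\ba$ read backwards, then $K_{r'}\ge K_r$ for every $r'=[\ba,2c_1,\pm\ba^{-1},2c_2,\pm\ba]$ with $c_1,c_2\in\mathbb Z$.
\end{theorem}

The statement in \cite{ALSS} places $r'$ in the orbit of $r$ or of $\infty$ under $\langle\Gamma_r,\Gamma_\infty\rangle$, for suitable representing fractions. The orbit of $\infty$ has even denominators and so contains no knots. A leftmost factor in $\Gamma_\infty$ and a rightmost factor in $\Gamma_r$ can be dropped, which gives \eqref{eq:word}.

For finite nonempty $X,Y\subset\mathbb Z$ we write $X+Y=\{x+y\}$, and $\ell X=\{\ell x\}$ always denotes the dilate. We have $|X+Y|\ge|X|+|Y|-1$. The $3k-4$ theorem of Freiman, Lev--Smeliansky and Stanchescu \cite{LS,St} (see also \cite{Gr}) states that if $|X+Y|=|X|+|Y|+\rho$ with $\rho\le\min\{|X|,|Y|\}-4$, then $X$ lies in an arithmetic progression with at most $|X|+\rho+1$ terms. We use it in the following form.

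\begin{theorem}\label{thm:3k4}
Suppose that $X$ contains two consecutive integers and omits exactly $h$ integers between $\min X$ and $\max X$. Then
\[ |X+Y|\ge|X|+|Y|-1+\min\{h,\ |X|-2,\ |Y|-2\}. \]
\end{theorem}

\section{Boundary slopes and ladders}

We begin by restating the classification of Hatcher and Thurston \cite{HT} in a form suited to cutting and pasting. It is equivalent to the description by allowable sub-tuples given by Curtis, Franczak, Leiser and Manheimer \cite{CFLM}.

A \emph{ladder} $L$ of length $c$ is the interval $[0,c]$, divided into unit cells numbered $1,\dots,c$, with labels $w_2,\dots,w_{c-1}\in\{0,1\}$ on the inner cells. An integer $i$ is a \emph{rise} if $w_iw_{i+1}=10$ and a \emph{fall} if $w_iw_{i+1}=01$. Rises and falls are called \emph{rungs}. They alternate and lie in $[2,c-2]$.

A \emph{state} of $L$ is a word $z\in\{0,1\}^c$ that changes from $0$ to $1$ only at rises, changes from $1$ to $0$ only at falls, and never changes at two consecutive integers. Thus its maximal constant stretches, which we call $0$-\emph{runs} and $1$-\emph{runs}, have length at least $2$. We put
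\[ s(z)=\sum z_i,\qquad d(z)=c-s(z),\qquad x(z)=z_1,\qquad y(z)=z_c, \]
and call these the \emph{weight}, the \emph{deficit} and the two \emph{ends} of $z$. Let $N(L)$ be the number of distinct weights. It is unchanged by reversing $L$ or by complementing its labels.

The constant words $\zero$ and $\one$ are states. If $u$ is a rise or $0$, $v$ is a fall or $c$, and $v-u\ge2$, then there is a state $\langle u,v\rangle_1$ whose only $1$-run is $[u,v]$. The states $\langle v,u\rangle_0$ with a single $0$-run are defined in the same way. Each run of a state is itself a state of one of these two kinds. In particular, $1$ and $c-1$ are not weights.

For $r\notin\mathbb Z$, let $\Sigma_r$ be the strip of Farey triangles crossed by the geodesic from $\infty$ to $r$. Each triangle other than the first and last has one edge on the boundary of the strip. Label it $1$ if that edge is on the right and $0$ if it is on the left. This defines a ladder $L_r$. If $r=[a_1,\dots,a_m]$ is strongly positive, its rungs are the partial sums $a_1+\dots+a_i$ with $i<m$, and its length is $cr(K_r)$.

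\begin{lemma}\label{lem:slopes}
$N(K_r)=N(L_r)$.
\end{lemma}

\begin{proof}
By \cite{HT}, the boundary slopes come from the minimal edge paths from $\infty$ to $r$. These are the embedded paths in $\Sigma_r$ that contain no two edges of a triangle. The slope of $\gamma$ is $-2m(\gamma)$ plus a constant, where $m(\gamma)$ is the sum of the determinants of the edges of $\gamma$ not incident to $\infty$; see \cite[Section 3]{HS}.

Given $\gamma$, put $z_i=1$ if the $i$th triangle lies to its left, and $z_i=0$ otherwise. Then $\gamma$ uses the edge between triangles $i$ and $i+1$ exactly when $z_i\ne z_{i+1}$. It uses the boundary edge of an inner triangle exactly when $z_i=w_i$, and it uses one boundary edge of each end triangle. So the condition that no triangle contributes two edges says precisely that $z$ is a state.

Conversely, these rules assign to each state a set of edges with mod $2$ boundary $\{\infty,r\}$. This set contains no cycle, since a cycle would enclose a triangulated polygon and so contain two edges of a triangle. Hence it is a minimal path.

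Finally, a finite edge contributes $-1$ or $1$ to $m(\gamma)$ according as it increases or decreases. The total around a counterclockwise triangle is therefore always $-1$. Hence $m(\gamma)$ equals $\pm s(z)$ plus a constant, with a sign independent of $\gamma$.
\end{proof}

The next lemma lets two states trade ends, at a cost of at most one unit of weight.

\begin{lemma}\label{lem:exchange}
Let $z,z'$ be states, not both constant, with weights $s,s'$ and ends $(x,y)$, $(x',y')$, where $x\ne x'$ and $y\ne y'$. Then there are states with ends $(x,y')$ and $(x',y)$ whose weights add up to $s+s'+\epsilon$, where $\epsilon\in\{0,\pm1\}$. If $\epsilon=0$ cannot be achieved, then $s+s'\equiv c+x+y\pmod 2$, the value $\epsilon=1$ can be achieved when $s+s'\le c$, and $\epsilon=-1$ can be achieved when $s+s'\ge c$.
\end{lemma}

\begin{proof}
Suppose $z$ and $z'$ agree in two adjacent cells. Cut both words between these cells and interchange the tails. The conditions defining a state involve at most three consecutive cells, so we obtain states, with $\epsilon=0$.

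Now suppose that all cells of agreement are isolated. Between two adjacent cells of disagreement neither word changes, since they would change in opposite directions at the same rung. So there is a cell of agreement, with common value $\theta$ say. Write $\bar\theta=1-\theta$. Around this cell the two words read $\bar\theta\theta\theta$ and $\theta\theta\bar\theta$, in some order. Interchanging the tails there, and filling in the cell so as to read $\theta\theta\theta$ and $\bar\theta\bar\theta\bar\theta$, gives two states with $\epsilon=\bar\theta-\theta$.

Let $n_\theta$ be the number of cells of agreement with value $\theta$. Then $s+s'=c-n_0+n_1$, which gives the claims about the sign of $\epsilon$. The sign of $z-z'$ reverses at each cell of agreement and nowhere else, so $n_0+n_1\equiv x+y\pmod 2$. This gives the congruence.
\end{proof}

\section{Ohtsuki, Riley, Sakuma knot pairs}

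In this section we describe the ladder of the larger knot of a pair and prove our first theorem. To \emph{join} two ladders with \emph{width} $t\ge1$ and \emph{side} $\theta\in\{0,1\}$, label the last cell of the first ladder and the first cell of the second by $\theta$, and insert $t-1$ cells labelled $1-\theta$ between them.

\begin{lemma}\label{lem:blocks}
If $r'$ is given by \eqref{eq:word}, then $L_{r'}$ is obtained by joining $k$ blocks, of which the first is $L_r$. After a join of odd width, the next block is the reverse of the previous one. After a join of even width, it is the complement of the reverse.
\end{lemma}

\begin{proof}
The strips $W_1\cdots W_j\Sigma_r$, for $0\le j<k$, run end to end from $\infty$ to $r'$. Two consecutive strips share an endpoint $u$, and one is the image of the other under a nontrivial element of $\Gamma_u$. Each has exactly one triangle at $u$. The group $\Gamma_u$ acts freely on the row of triangles at $u$, so these two triangles are $t\ge1$ steps apart. The number $t$ is odd exactly when the element is a reflection.

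Insert the $t-1$ triangles between them. Doing so at every junction gives a path without backtracking in the dual tree of the tessellation, and hence gives $\Sigma_{r'}$. The two end triangles have their boundary edges on the side containing $u$, and the inserted triangles have theirs on the other side. Reversing the direction of travel interchanges left and right, as does a reflection. This gives the stated labels.
\end{proof}

If the widths are $t_1,\dots,t_{k-1}$, we recover Suzuki's crossing number formula \cite{Su} in the form
\begin{equation}\label{eq:cr}
cr(K_{r'})=k\,cr(K_r)+\sum(t_i-1).
\end{equation}

Consider a join with side $0$, and states of the two ladders whose adjacent ends are $\xi$ and $\xi'$. It is immediate from the definitions that they combine to a state of the joined ladder as follows.
\begin{itemize}
\item If $t=1$ and $\xi=\xi'$, concatenate them.
\item If $t=2$, put the product $\xi\xi'$ in the inserted cell.
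\item If $t\ge3$, put $0$ in every inserted cell.
\end{itemize}
The rules for side $1$ are obtained by complementing.

\begin{lemma}\label{lem:wide}
A join of $L$ and $L'$ of width $t\ge2$ has at least $N(L)+N(L')-1$ weights.
\end{lemma}

\begin{proof}
We may assume that the side is $0$. Let $s^*$ be the largest weight of a state of $L$ ending in $0$. Combine each weight $s\le s^*$ of $L$ with $\zero$. Next combine $s^*$ with each nonzero weight of $L'$. Finally combine each weight $s>s^*$ of $L$ with $\one$. The resulting weights are strictly increasing.
\end{proof}

Joins of width $1$ need more care.

\begin{lemma}\label{lem:narrow}
Let $N=N(L)\ge3$. Let $L^{(\ell)}$ consist of $\ell$ blocks, alternately $L$ and its reverse, joined with width $1$. Then $N(L^{(\ell)})$ is at least $N$ for all $\ell$, at least $2N-1$ for $\ell\ge3$, and at least $3N-2$ for odd $\ell\ge3$.
\end{lemma}

\begin{proof}
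Let $S$ and $Z$ be the weight sets of $L$ and $L^{(\ell)}$. A sequence of states $z^1,\dots,z^\ell$ of $L$ with $y(z^1)=y(z^2)$, $x(z^2)=x(z^3)$, and so on, gives the element $\sum s(z^i)$ of $Z$. In particular $\ell S\subset Z$.

Now let $\ell\ge3$, and fix a state $z_p$ of each weight $p\in S$. Take $p<q$ in $S$ with $(p,q)\ne(0,c)$. If $z_p$ and $z_q$ agree at one end, we may switch from either to the other after block $j$, for a suitable $j\in\{1,2\}$. This gives
\[ jp+(\ell-j)q,\quad jq+(\ell-j)p\ \in Z. \]
Otherwise, place the two states of Lemma~\ref{lem:exchange} in the first and third blocks, one of $z_p,z_q$ in the second, and the other in all later blocks. This gives
\[ 2p+(\ell-2)q+\epsilon,\quad 2q+(\ell-2)p+\epsilon\ \in Z. \]
If $\ell\ge4$, then in either case the two numbers lie strictly between $\ell p$ and $\ell q$, and they are distinct when $\ell$ is odd. Applying this to consecutive elements of $S$ proves the lemma for $\ell\ge4$.

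Let $\ell=3$. In both cases we have
\begin{equation}\label{eq:pq}
2p+q+\epsilon,\quad p+2q+\epsilon\ \in Z,
\end{equation}
with $\epsilon=0$ in the first case. Call a pair $p<q$ of consecutive elements of $S$ \emph{short} if fewer than two elements of $Z$ lie strictly between $3p$ and $3q$. For a short pair, $q=p+1$, the value $\epsilon=0$ is not available, and the values $\pm1$ are not both available. By Lemma~\ref{lem:exchange}, $2p+1\ne c$.

Suppose $2p+1<c$. Then $\epsilon=1$ is available, so $3p+2\in Z$ and $3p+1\notin Z$. Since $1\notin S$, the weight $p$ has a predecessor $p-g$ in $S$. We claim that at least three elements of $Z$ lie strictly between $3(p-g)$ and $3p$.

First, $3p+2-g\in Z$. If $z_{p-g}$ shares an end with $z_{p+1}$, this follows from \eqref{eq:pq}. If not, it has the same ends as $z_p$, and we may put it between the two states obtained by exchange from $z_p$ and $z_{p+1}$. It follows that $g\ne1$. If $g\ge3$, then $3p+2-g$ is different from the two elements that \eqref{eq:pq} gives for the pair $(p-g,p)$, and the claim holds.

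Let $g=2$. The congruence of Lemma~\ref{lem:exchange} holds for $(p,p+1)$, so it fails for $(p-2,p)$. Hence $\epsilon=0$ is available for the latter pair, and $3p-4,\,3p-2\in Z$. The pair $(p-2,p+1)$ gives $3p-3+\epsilon$ and $3p+\epsilon$ in $Z$, where $\epsilon\ne1$. So $3p-3$ or $3p-1$ lies in $Z$. This proves the claim.

Thus a short pair below $c/2$ lacks one element, and the preceding pair has one to spare. By complementing, a short pair above $c/2$ is compensated by the following pair. No pair is used twice, so $|Z|\ge N+2(N-1)$.
\end{proof}

\begin{theorem}\label{thm:three}
Let $K_1$ be a non-torus 2-bridge knot with $K_1>K_2$. If $cr(K_1)\ne 3\,cr(K_2)+1$, then $N(K_1)\ge 3N(K_2)-2$. For every $n\ge3$, equality holds for some such pair with $N(K_2)=n$.
\end{theorem}

\begin{proof}
Put $N=N(K_2)$. If $N=2$, then $N(K_1)\ge5$ by Theorem~\ref{thm:ors} and \cite{HS}. So let $N\ge3$. Cut the ladder of Lemma~\ref{lem:blocks} into pieces at the joins of width at least $2$. By Lemma~\ref{lem:wide}, $N(K_1)-1$ is at least the sum of $N(P)-1$ over the pieces $P$. Since $k$ is odd, Lemma~\ref{lem:narrow} gives the bound if there is one piece, if there are at least three, or if there are two and $k\ge5$.

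In the remaining case $k=3$ and the widths are $1$ and $t\ge2$. By \eqref{eq:cr} and the hypothesis, $t\ge3$. Use the same state in the two blocks joined with width $1$. We find that the weights include a translate of $2S+S'$, where $S$ is the weight set of one of these blocks and $S'=\pm S$. It is a standard fact about sums of dilates that this set has at least $3N-2$ elements. Indeed, choose $u<u'$ in $S'$ with $u'-u$ minimal. Then the following numbers, with $s\in S$ and $s'\in S'$, are all distinct:
\[ 2\min S+s'\ \ (s'<u),\qquad 2s+u,\qquad 2s+u',\qquad 2\max S+s'\ \ (s'>u'). \]

For the equality, put $m=n-1$. If $m$ is even, let $\ba=(2,\dots,2)$ with $m$ entries. If $m\equiv1,3\pmod 6$, let $\ba=(3,\dots,3)$ with $m$ entries. If $m\equiv5\pmod6$, let $\ba=(3,6,3,\dots,3)$ with $m-1$ entries. The recursion for denominators, read mod $2$, shows that $[\ba]$ gives a knot $K_2$. Put $g=a_1$, so that the ladder has length $mg$ and all weights are multiples of $g$.

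The intervals between successive rungs, including the two end intervals, are alternately possible $1$-runs and possible $0$-runs. Starting from $\zero$, we may switch on those of the first kind in any order, and then those of the second kind in any order. Hence every multiple of $g$ in $[0,mg]$ is a weight, and $N(K_2)=n$. The knot $K_1$ given by $[\ba,0,\ba^{-1},0,\ba]$ has a ladder of length $3mg$ whose rungs are multiples of $g$. So $N(K_1)\le3m+1=3n-2$, and equality holds by the first part.
\end{proof}

\section{Knot pairs with one extra crossing}

We now treat the case $cr(K_1)=3\,cr(K_2)+1$, and so prove the general bound.

\begin{theorem}\label{thm:main}
Let $K_1$ be a non-torus 2-bridge knot with $K_1>K_2$. Then
\[ N(K_1)\ge\max\Big\{2N(K_2)+1,\ \tfrac{17}{6}N(K_2)-6\Big\}. \]
There are such pairs with $N(K_2)$ arbitrarily large and $N(K_1)\le\frac{17}{6}N(K_2)+40$.
\end{theorem}

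The proof needs three lemmas. For these, assume that $N=N(K_2)\ge3$ and $cr(K_1)=3\,cr(K_2)+1$. By \eqref{eq:cr}, $k=3$ and the widths are $1$ and $2$. After reversing and complementing the ladder of $K_1$ if necessary, its blocks are a ladder $L$, the reverse of $L$, and the complement of $L$, and the second join has width $2$ and side $0$.

Let $c$ be the length of $L$, let $S$ be its weight set, and put $D=c-S$. Let $S_1$ be the set of weights of states with $x=1$. Let $Z$ be the set of \emph{deficits} of the ladder of $K_1$, so that $|Z|=N(K_1)$. For states $z^1,z^2,z^3$ of $L$ with $y(z^1)=y(z^2)$, the rules of Section 4, applied to $z^1$, the reverse of $z^2$ and the complement of $z^3$, give
\begin{equation}\label{eq:Delta}
\Delta(z^1,z^2,z^3):=d(z^1)+d(z^2)+s(z^3)+1-x(z^2)\big(1-x(z^3)\big)\ \in Z.
\end{equation}

Let $a$ be the first rise of $L$ and $a'$ the first fall, each taken to be $c$ if there is none. Then $a$ is the least deficit of a state with $x=0$, and $a'=\min S_1$. Put
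\[ A=\{d\in D: d<a\},\qquad D'=D\setminus A,\qquad f(z)=s(z)+x(z). \]
Every state with deficit in $A$ has $x=1$, and $D'$ has least element $a$ and greatest element $c$. Taking $z^1=z^2$ in \eqref{eq:Delta}, we see that $Z$ contains
\begin{align}
&2d+f(z) &&\text{for $d\in A$ and every state $z$,}\label{eq:r1}\\
&2a+s+1\ \text{ and }\ 2c+s+1 &&\text{for $s\in S$,}\label{eq:r2}\\
&2d+u+1 &&\text{for $d\in D$ and $u\in S_1$.}\label{eq:r3}
\end{align}

We will repeatedly use one consequence. Let $X\subset S$ and $u\in X\cap S_1$. Then the numbers
\begin{equation}\label{eq:list}
2a+s+1\ \ (s\in X,\ s<u),\qquad 2d+u+1\ \ (d\in D'),\qquad 2c+s+1\ \ (s\in X,\ s>u)
\end{equation}
are $|X|+|D'|-1$ distinct elements of $Z$, all at least $2a+\min X+1$. If the elements of $X$ have one parity, these numbers all have the other.

\begin{lemma}\label{lem:small}
$|Z|\ge2N+1$.
\end{lemma}

\begin{proof}
Let $T$ be the set of sums $d(z^1)+d(z^2)$ with $y(z^1)=y(z^2)$. Let $w^*$ be the least such sum with $x(z^2)=0$. It is attained by the pair $\one,\langle0,a\rangle_0$ if $L$ has a rise, and by the pair $\langle0,a'\rangle_1,\zero$ if not. Interchanging the two states shows that $w^*$ is also attained with $x(z^2)=1$. By \eqref{eq:Delta}, $Z$ contains
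\[ w\ \ (w\in T,\ w\le w^*),\qquad w^*+s+1\ \ (s\in S),\qquad w+c+1\ \ (w\in T,\ w>w^*). \]
Hence $|Z|\ge|T|+N$. Since $2D\subset T$, it suffices to show that $T\ne2D$.

Suppose $T=2D$, and choose a state for each of the deficits $d_1<\dots<d_N$. Since $d_i+d_{i+1}\notin T$, the ends $y$ alternate. Hence $d_i+d_{i+2}\in T$, which forces $d_i+d_{i+2}=2d_{i+1}$. So $D$ is a progression, of difference $g<c$ say. The chosen state of deficit $g$ has $y=0$ and, by minimality of $g$, is $\langle c-g,c\rangle_0$. Likewise the chosen state of weight $g$ is $\langle c-g,c\rangle_1$. Then $c-g$ is both a fall and a rise, a contradiction.
\end{proof}

The remaining two lemmas are distinguished by the parities that occur in $A$. In both we assume $N\ge9$. In particular $L$ has a rise and a fall, so $a,a'\le c-2$.

\begin{lemma}\label{lem:even}
If $N\ge9$ and every element of $A$ is even, then $|Z|\ge3N-3$.
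\end{lemma}

\begin{proof}
Put $X=\{s\in S:s\ge a'\}$. We first show that $Z$ has at least $|X|+2|D'|-2$ elements greater than $2a+a'$. If $S_1$ contains both parities, apply \eqref{eq:list} to each parity class of $X$.

Suppose instead that all elements of $S_1$ have the parity of $c$. Then so does every fall $v$, as $\langle0,v\rangle_1$ has $x=1$. We claim that the last two rungs are not consecutive integers. If they are, the rise $u$ among them has $u\not\equiv c\pmod2$. A fall $v\le u-2$ would give a state $\langle v,u\rangle_0$ with $x=1$ and odd deficit, so there is no such fall. The rungs are therefore among $u-1,u,u+1$ and one earlier rise. Such a ladder has at most eight states, contrary to $N\ge9$.

Let $\rho$ be the last rung. Put $\theta=1$ if it is a fall and $\theta=0$ if it is a rise. Since $\rho-1$ is not a rung, any state with $y=\theta$ remains a state when its last $c-\rho$ cells are switched. This operation preserves $x$, changes $y$, and changes the weight by a fixed amount. Choose $z^3$ with $x=1$ and $y=\theta$, namely $\one$ or $\langle0,a'\rangle_1$, and put $u=s(z^3)$.

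If $y(z^1)\ne y(z^2)$, apply the operation to $z^3$ and to whichever of $z^1,z^2$ has $y=\theta$. This makes the ends agree and preserves $d(z^1)+d(z^2)+s(z^3)$. Hence $D+D+u+1\subset Z$. In \eqref{eq:list} we may therefore replace $2D'$ by $D'+D'$, which has at least $2|D'|-1$ elements. This again gives $|X|+2|D'|-2$ elements.

Next we show that for each $d\in A$,
\begin{equation}\label{eq:toggle}
Z\cap\{2d+a'-2,\ 2d+a'-1,\ 2d+a'\}\ne\emptyset.
\end{equation}
Let $z$ have deficit $d$. If $a'=2$, use $\Delta(z,z,\zero)=2d$.

Suppose $3\le a'<a$. In the ladder of $K_1$, the first cell of the third block has label $0$ and the next has label $1$, so there is a fall between them. The state given by $(z,z,\langle0,a'\rangle_1)$ has a $0$-run consisting of the inserted cell and the first $a'$ cells of the third block. Changing the first two cells of this run to $1$ gives a state of deficit $2d+a'-1$.

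Suppose $a<a'$. Let $z^-$ be the state obtained by changing the first $a$ cells of $z$ to $0$, or the first $a+1$ cells if the first run of $z$ has length $a+1$. If $a'\ge a+2$, then $\Delta(z^-,z,\langle a,a'\rangle_1)=2d+a'$. If $a'=a+1$, then one of $\Delta(z^-,z,\zero)$ and $\Delta(z,z^-,\zero)$ equals $2d+a'$. This proves \eqref{eq:toggle}.

By \eqref{eq:r1}, $Z$ contains every $s\in S\setminus X$, and also $2d+a'+1$ for every $d\in A$. Distinct elements of $A$ differ by at least $2$, so \eqref{eq:toggle} supplies a further element for each nonzero $d\in A$. These are $N-|X|+2|A|-1$ elements, all less than $2a+a'$. Adding the two counts gives $3N-3$.
\end{proof}

\begin{lemma}\label{lem:odd}
If $N\ge9$ and $A$ contains an odd number, then $|Z|\ge\frac{17}{6}N-6$.
\end{lemma}

\begin{proof}
Put $\Lambda=3N-2-|Z|$. We must show that $\Lambda\le N/6+4$. We assume $\Lambda\ge5$ and prove that $N\ge6\Lambda-7$.

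Let $R=c-A$ be the set of weights greater than $c-a$. It lies in $S_1$ and contains both parities. So $f$ takes an odd value, and we let $b$ be the least one. Put $B=\{s\in S:s\le b-2\}$. On a state with weight in $B$ the value of $f$ is even. Such a state therefore has $x=0$ if its weight is even and $x=1$ if its weight is odd. Define
\[ E=\{s\in B:s\text{ even}\},\qquad G=\{s+1:s\in B,\ s\text{ odd}\},\qquad \nu=|E\cap G|. \]
Note that $E\subset[0,c-a]$. Let $h$ and $h_0$ be the numbers of integers missing from $S$ in $[0,c]$ and in $[0,c-a]$, respectively.

\medskip\noindent{\bf Step 1.} We show that
\begin{equation}\label{eq:step1}
|A|\ge\Lambda+h_0\qquad\text{and}\qquad\nu\ge\Lambda+h_0-1.
\end{equation}
By \eqref{eq:r3}, $Z$ contains $H=2D'+R+1$. Splitting $R$ by parity expresses $|H|$ as the sum of the sizes of two sumsets $D'+Y$. Hence $|H|=2|D'|+|A|-2+\sigma$ with $\sigma\ge0$. All elements of $H$ exceed $a+c+1$, and the odd ones are at least $2a+b$.

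The numbers $2d$ for $d\in A$, and $2a+s+1$ for $s\in S\setminus R$, are $N$ further elements of $Z$. Therefore $\Lambda\le|A|-\sigma$.

For a second count, let $F$ be the set of values of $f$ on states with weight in $B\setminus R$. It consists of $|B\setminus R|-\nu$ even numbers, and its maximum $e^*$ is at most $\min\{b-1,\,c-a+1\}$. By \eqref{eq:r1} and \eqref{eq:r2}, $Z$ contains
\begin{itemize}
\item the set $F\cup(e^*+2A)$, with $|F|+|A|-1$ even elements less than $\min\{2a+b,\,a+c\}$;
\item the set $b+2A$, with $|A|$ odd elements less than $2a+b$;
\item the numbers $2a+s+1$ for $s\in S\setminus(B\cup R)$, which lie in $[2a+b,\,a+c+1]$.
\end{itemize}
These sets are disjoint from each other and from $H$. Adding their sizes gives $\Lambda\le\nu+1-\sigma$.

In particular $\nu\ge4$. The set $S\setminus R$ contains $0$ and the $\nu$ disjoint pairs $\{e-1,e\}$ with $e\in E\cap G$. So $D'$ contains two consecutive integers, and
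\begin{equation}\label{eq:Dprime}
|D'|\ge2\nu+1.
\end{equation}
Applying Theorem~\ref{thm:3k4} to the two sumsets gives $\sigma\ge\min\{h_0,\,|D'|-2,\,|A|-4\}$. Our two counts show that $\sigma\le|A|-5$ and $\sigma\le\nu-4<|D'|-2$. Hence $\sigma\ge h_0$, and \eqref{eq:step1} follows.

\medskip\noindent{\bf Step 2.} Let $\phi$ be the least odd number that is either $a+1$ or the deficit of a state with $y=1$. Since $\langle0,a\rangle_0$ has $y=1$, we have $\phi\le a+1$. Put $\mu=\min\{b,\phi\}$, and let $\lambda$ be the number of $e\in E$ with $e+\phi\ge b$. Since $E$ consists of even numbers in $[0,b-3]$, we have $\lambda\le(\mu-1)/2$. We show that
\begin{equation}\label{eq:step2}
\Lambda\le\lambda-1-\tau,\qquad\text{where }\tau=\min\{h,\,|G|-2\}.
\end{equation}
Let $n_{\rm odd}$ and $n_{\rm even}$ be the numbers of odd and even elements of $S$.

The even elements of $Z$ include $0$, the set $G+2D$ by \eqref{eq:r3}, and the numbers $2c+s+1$ for odd $s\in S\setminus B$. These are disjoint. Theorem~\ref{thm:3k4}, applied to $D+\frac12G$, gives $|G+2D|\ge N+|G|-1+\tau$. So $Z$ has at least $N+n_{\rm odd}+\tau$ even elements.

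If $z$ has weight $e\in E$, then $\Delta(z',\one,z)=d(z')+e$ whenever $y(z')=1$, and $\Delta(\one,\langle0,a\rangle_0,z)=a+1+e$. Hence $\phi+E\subset Z$, which gives $|E|-\lambda$ odd elements below $b$. The set $b+2A$ gives $|A|$ more, in $[b,2a+b)$. Now apply \eqref{eq:list}, taking for $X$ the even elements of $S\setminus B$ and for $u$ an even element of $R$. This gives $n_{\rm even}-|E|+|D'|-1$ odd elements that are at least $2a+b$. In total $|Z|\ge3N-1+\tau-\lambda$, which is \eqref{eq:step2}.

\medskip\noindent{\bf Step 3.} Suppose $\tau=|G|-2$. If $e\in E\setminus G$ is nonzero, then $e-1\notin S$. So \eqref{eq:step2} gives
\[ \Lambda\le|E|-|G|+1\le h_0+2. \]
By \eqref{eq:step1} and \eqref{eq:Dprime},
\[ N=|A|+|D'|\ge|A|+2\nu+1\ge3(\Lambda+h_0)-1\ge6\Lambda-7, \]
as required.

\medskip\noindent{\bf Step 4.} Suppose $\tau=h$. Then \eqref{eq:step2} gives
\begin{equation}\label{eq:mu}
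\Lambda+h\le(\mu-3)/2.
\end{equation}
Since $G\ne\emptyset$, we have $a'\in B$. So $a'$ is odd, and none of the $(a'-1)/2$ positive odd numbers below it is a weight.

Let $o$ be the number of odd $d\in D$ with $d<\mu-a'-1$. There are at least $(\mu-a'-2)/2$ positive odd numbers $d$ in this range. Each satisfies $d<a-a'$, and hence $c-d>a'$. Counting the missing weights of both kinds gives $h\ge(\mu-3)/2-o$. By \eqref{eq:mu}, $o\ge\Lambda$.

Let $z$ be a state with odd deficit $d<\mu-a'-1$. A $0$-run of $z$ that does not end at $c$ is, by itself, a state with $y=1$ and deficit less than $\phi$. So it has even length. Hence $z$ ends with a $0$-run $[v,c]$ of odd length. No $0$-run of $z$ starts before $a$, since it would have length at least $a-a'$. In particular $v>a$.

Let $v^*$ be the largest fall with $c-v^*$ odd. If $v^*=a+1$, then $z$ must be $\langle a+1,c\rangle_0$, contrary to $o\ge5$. So there is a largest rise $u^*\le v^*-2$. The states $\langle u^*,v^*\rangle_1$ and $\langle u^*,c\rangle_1$ have $x=0$ and weights of different parity. Therefore
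\[ b\le c-u^*. \]
Since $c-v\le d<b$, we get $u^*<v\le v^*$. If $v<v^*$, the only rise between them is $v^*-1$. The number $v^*-1-v$ is odd and less than $\phi$, so $[v,v^*-1]$ cannot be a $0$-run of any state. This forces $v=v^*-2$. In either case $v\ge v^*-2$, and the other $0$-runs of $z$ lie in $[a,u^*]$. Hence
\[ c-v^*\le d\le(c-v^*)+2+(u^*-a). \]
The numbers $u^*$ and $v^*$ do not depend on $z$. So $2(o-1)\le u^*-a+2$, and therefore
\[ c\ge a+b+2o-4\ge2\mu+2\Lambda-5. \]
With \eqref{eq:mu}, this gives $N=c+1-h\ge6\Lambda+3h+2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=N(K_2)$. If $N=2$, the inequality is the theorem of \cite{HS}, combined with Theorem~\ref{thm:ors}. If $N\ge3$, then $3N-2$ is at least both terms in the maximum, so by Theorem~\ref{thm:three} we may assume $cr(K_1)=3\,cr(K_2)+1$. Lemma~\ref{lem:small} gives $N(K_1)\ge2N+1$, and this exceeds $\frac{17}{6}N-6$ when $N\le8$. For $N\ge9$, apply Lemma~\ref{lem:even} or Lemma~\ref{lem:odd}.

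For the examples, let $j\ge2$, write $2^{(2j)}$ for a string of $2j$ twos, and put
\[ \ba=(3,\ 4j,\ 2^{(2j)},\ 4j+1,\ 3). \]
The denominator of $[\ba]$ is odd, so it gives a knot $K_2$, with $12j+7$ crossings. Let $K_1$ be given by $[\ba,0,\ba^{-1},2,-\ba]$. Then $K_1>K_2$, and the strongly positive form of this continued fraction is
\[ [3,\,4j,\,2^{(2j)},\,4j+1,\,6,\,4j+1,\,2^{(2j)},\,4j,\,3,\,1,\,1,\,2,\,4j,\,2^{(2j)},\,4j+1,\,3]. \]
In both ladders take the first rung to be a fall, and number the intervals corresponding to the partial quotients from $1$. A state is constant on each interval, and an even-numbered interval can have value $1$ only if its neighbours do. For $K_2$ there is no other condition.

In the ladder of $K_2$, give the first interval of length $2$ the value $1$ and the last one the value $0$. The intervals of length $2$ can then contribute any even weight from $2$ to $4j-2$. Independently, the first two intervals can contribute $0$, $3$ or $4j+3$, and the last two can contribute $0$, $4j+1$ or $4j+4$. So the weights include
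\[ \{0,\ 3,\ 4j+1,\ 4j+4,\ 8j+4,\ 8j+7\}+\{2,4,\dots,4j-2\}. \]
These sums are distinct, so $N(K_2)\ge12j-6$.

The ladder of $K_1$ has length $36j+22$. A $0$-run begins with the first interval or an even-numbered one, and ends with the last interval or an even-numbered one. If it is shorter than $4j$, it therefore consists of intervals of length $2$, or of the interval of length $6$, or of the three intervals of lengths $1,1,2$. In each case its length is even. So none of the $2j$ positive odd numbers below $4j$ is a deficit, and
\[ N(K_1)\le34j+23\le\tfrac{17}{6}N(K_2)+40.\qedhere \]
\end{proof}

For $j\ge22$ these pairs have $N(K_1)<3N(K_2)-2$, so the hypothesis on crossing numbers in Theorem~\ref{thm:three} cannot be removed. At the other extreme, Theorem~\ref{thm:main} has the following consequence for knots with few slopes.

\begin{corollary}
If a 2-bridge knot $K_1$ has at most six distinct boundary slopes and $K_1>K_2$, then $K_2$ is a torus knot.
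\end{corollary}

\begin{proof}
Otherwise $N(K_2)\ge3$. Then $K_1$ is not a torus knot, because $N(K_1)\ge N(K_2)$ by \cite{HS}. So Theorem~\ref{thm:main} gives $N(K_1)\ge7$.
\end{proof}

The number six cannot be raised: the knot given by $[2,4,4,2]$ has seven slopes and is greater than the figure eight knot. Our results determine the least possible value of $N(K_1)$, for given $N(K_2)$, only asymptotically. This leaves the following question.

\begin{question}
What is the least value of $N(K_1)$ over pairs of 2-bridge knots $K_1>K_2$ with $N(K_2)=n$? For which $n$ does it first drop below $3n-2$, given that $n\ge3$?
\end{question}

\end{document}
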